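\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\renewcommand{\Pr}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathfrak H}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\xii}{{\boldsymbol\xi}}
\newcommand{\etaa}{{\boldsymbol\eta}}
\newcommand{\ff}{{\mathbf f}}
\newcommand{\pp}{{\mathbf p}}
\newcommand{\qq}{{\mathbf q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title{Tail and Density Expansions of Gaussian Chaos\\
without Non-degeneracy Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We obtain complete asymptotic expansions for the tail and the density of
$h(\xii)$, where $h$ is an analytic homogeneous function and the coordinates
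of $\xii$ are polynomials in finitely or infinitely many Gaussian variables.
Nothing is assumed about the shape of the set of most probable directions or
about the Hessian on this set. The expansions run over rational powers of the
level and integer powers of its logarithm. They apply, in particular, to the
modulus of every non-zero multiple Wiener--It\^o integral of every order.
To treat the density, we prove that every Wiener polynomial is an ordinary
polynomial of a vector which is non-degenerate in the sense of Malliavin.
Examples show that the assumptions of the tail expansion cannot be dropped.
\end{abstract}

\section{Introduction and Main Results}

Let $W$ be an isonormal Gaussian process over a real separable Hilbert space
$\HH$ of infinite dimension. Finite-dimensional Gaussian vectors are included
by leaving the other coordinates unused. We identify a symmetric tensor
$f\in\HH^{\odot k}$ with the \emph{form} $f(z)=\langle f,z^{\otimes k}\rangle$.
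Its multiple integral $I_k(f)$ is normalised by $I_k(e^{\otimes k})=H_k(W(e))$
for $|e|=1$, where $H_k$ is the monic Hermite polynomial. A finite sum of
multiple integrals is called a \emph{Wiener polynomial}.

Consider a vector $\xii=(\xi_1,\ldots,\xi_d)$ of Wiener polynomials and two
associated maps from $\HH$ to $\R^d$:
$$
\xi_i=\sum_{k=0}^{n_i}I_k(f_{ik}),\qquad
\pp=\Bigl(\sum_{k=0}^{n_i}f_{ik}\Bigr)_{i\le d},\qquad
\ff=(f_{in_i})_{i\le d},\qquad n_i\ge1.
$$
Put $\delta_ry=(r^{n_1}y_1,\ldots,r^{n_d}y_d)$. Let $h:\R^d\to\R$ be
continuous and homogeneous of order $\alpha>0$ in the sense that
$h(\delta_ry)=r^\alpha h(y)$ for $r>0$. We study the \emph{Gaussian chaos}
$$
F=h(\xii).
$$
There are two basic cases. If $n_i=1$ and $f_{i0}=0$ for all $i$, then $F$ is
a homogeneous function of a centered Gaussian vector. If $d=1$ and $h(y)=y$,
then $F$ is an arbitrary Wiener polynomial.

The function $g=h\circ\ff$ on $\HH$ is homogeneous of order $\alpha$ in the
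usual sense, and it is weakly continuous on bounded sets. We assume that $g$
is positive somewhere, and write
$$
\hat g:=\max_{|v|=1}g(v),\qquad \M:=\{v:|v|=1,\ g(v)=\hat g\},\qquad
t:=(x/\hat g)^{1/\alpha}.
$$

For a homogeneous function of a centered Gaussian vector, Hashorva, Korshunov
and Piterbarg \cite{HKP} proved that
\begin{equation}\label{old}
\Pr\{F>x\}=t^{m-1}e^{-t^2/2}
\Bigl(h_0+\sum_{j=1}^l h_jt^{-2j}+o(t^{-2l})\Bigr)
\quad\mbox{as }x\to\infty,
\end{equation}
together with a similar expansion of the density; see also \cite{BR,KPH}.
They assume that $g\in C^{2l+2}$, that $\M$ is finite ($m=0$) or a smooth
$m$-dimensional manifold without boundary, and that the Hessian is
non-degenerate across $\M$. They leave degenerate Hessians as a problem.
Ievlev \cite{Ievlev} has recently treated Laplace integrals with stratified
extremal sets, given suitable local models for the phase. For analytic phases
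in finite dimension, resolution of singularities gives expansions in powers
and logarithms \cite{AGV}. Combined with polar coordinates, it settles the
first basic case for analytic $h$ in a routine way.

Less is known about Wiener polynomials. The logarithmic asymptotics of the
tail is due to Borell \cite{Borell}, see also Ledoux \cite{Ledoux}, and
Lata{\l}a \cite{Latala} gave two-sided bounds with constants in the exponent.
Exact asymptotics in the second chaos goes back to Zolotarev \cite{Zol} and
Hoeffding \cite{Hoe}. The Laplace method in infinite dimension
\cite{AS,BA,ER,Fatalov,FK,PF} gives exact results for functionals that are
smooth on a Banach space or are built from solutions of stochastic equations.
It usually requires non-degeneracy, although certain degenerate minima are
treated by reduction to finite dimension, for instance in \cite{AS,ER}.
To our knowledge, for a general element of a chaos of order $n\ge3$ neither
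an asymptotic equivalent of the tail nor smoothness of the density on a
half-line has been established.

In this paper we remove the conditions on $\M$ and on the Hessian when $h$ is
analytic, and we allow infinitely many variables and lower order terms.
Section \ref{sec:ex} shows that without analyticity, or some substitute for it,
these conditions cannot be removed.

\subsection{The tail}

We say that $u(t)$ has a \emph{power-log expansion}, and write
$u(t)\simeq\sum_{j\ge0}t^{\beta_j}P_j(\log t)$, if the $\beta_j$ are rational
and decrease to $-\infty$, the $P_j$ are polynomials, and for every $M$ the
function $u$ differs from each sufficiently long partial sum by $O(t^{-M})$
as $t\to\infty$.

\begin{theorem}\label{th:tail}
Let $h$ be real analytic in a neighborhood of $\ff(\M)$. Then
\begin{equation}\label{main}
e^{Q(t)}\,\Pr\{F>x\}\simeq\sum_{j\ge0}t^{\beta_j}P_j(\log t),
\qquad P_0\ne0,\quad \beta_0\ge-1.
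\end{equation}
Here $Q(t)-t^2/2$ is a finite linear combination of powers $t^b$ with rational
$b\in(0,1]$, and $Q$ is determined by
\begin{equation}\label{rate}
Q(t)=\tfrac12\min\{|z|^2:h(\pp(z))\ge x\}+O(1).
\end{equation}
If $f_{i,n_i-1}=0$ for all $i$, then $Q(t)=t^2/2$, and $\beta_0$ and
$\deg P_0$ depend only on $h$ and $\ff$.
\end{theorem}

Take $h(y)=|y|$. Then for \emph{every} $n\ge1$ and every non-zero
$f\in\HH^{\odot n}$ there are $C>0$, a rational $\beta\ge-1$ and an integer
$k\ge0$ such that
$$
\Pr\{|I_n(f)|>x\}\sim Cx^{\beta/n}(\log x)^k
\exp\bigl(-\tfrac12(x/\hat g)^{2/n}\bigr),\qquad \hat g=\max_{|v|=1}|f(v)|.
$$
The theorem also covers the right tail of every Wiener polynomial whose leading
form is positive somewhere, hence of every Wiener polynomial of odd degree.

\subsection{The density}

\begin{theorem}\label{th:dens}
Under the conditions of Theorem \ref{th:tail}, let either $h$ be analytic on
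$\R^d\setminus\{0\}$, or $n_i=1$ and $f_{i0}=0$ for all $i$. Then on some
half-line $(x_0,\infty)$ the law of $F$ has an infinitely differentiable
density $p_F$, and \eqref{main} may be differentiated term by term any number
of times. In particular,
$$
p_F(x)\sim\frac{t^2}{\alpha x}\,\Pr\{F>x\}\quad\mbox{as }x\to\infty.
$$
\end{theorem}

In \cite{HKP} the density is found by a scaling identity. Wiener polynomials
have no such identity, and their densities can be unbounded, as that of
$H_3(W(e))$ is at $\pm2$. We therefore have to exclude singularities at
arbitrarily high levels. This follows from the next result, in which $D$ is
the Malliavin derivative.

\begin{theorem}\label{th:struct}
For any Wiener polynomials $\xi_1,\ldots,\xi_d$ there are Wiener polynomials
$G_1,\ldots,G_m$ and a polynomial map $\qq:\R^m\to\R^d$ such that $\xii=\qq(G)$
and the smallest eigenvalue of the matrix $(\langle DG_i,DG_j\rangle)$ has
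finite negative moments of all orders. Consequently, every non-constant Wiener
polynomial has a density which is infinitely differentiable outside a finite set.
\end{theorem}

This is an exact counterpart of the approximate decomposition of Gaussian
polynomials due to Kane \cite{Kane}. Negative moments of all orders were
obtained by Herry, Malicet and Poly \cite{HMP} near a Gaussian limit, and by
Moldavskaya \cite{Mol} for Hermite processes. Our induction on the degree has
the same shape as the one in \cite{Mol}. The special properties of the kernels
used there are replaced by algebraic ideas of Bik, Draisma and Eggermont
\cite{BDE} and of Erman, Sam and Snowden \cite{ESS}.

\subsection{The non-degenerate case}

For $v\in\M$, let $A_v$ be the compression of $\nabla^2g(v)/(\alpha\hat g)$ to
$v^\perp$. It is a Hilbert--Schmidt operator, and $A_v\le I$. Under the
geometric conditions of \cite{HKP}, finite smoothness is still enough for the
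tail. Thus \eqref{old} extends to infinite dimension.

\begin{theorem}\label{th:nd}
Let $h\in C^{2l+2}$ in a neighborhood of $\ff(\M)$, $l\ge0$, and let $f_{ik}=0$
whenever $n_i-k$ is odd. Suppose that $\M$ is a $C^{2l+2}$-manifold of
dimension $m\ge0$ without boundary, and that $\dim\ker(I-A_v)=m$ for all
$v\in\M$. Then \eqref{old} holds with $h_0>0$.
\end{theorem}

For a multiple integral there is the following dichotomy. We write
$\det_2(I-A)=\prod_j(1-\lambda_j)e^{\lambda_j}$, the product being over the
eigenvalues of $A$.

\begin{corollary}\label{cor}
Let $F=I_n(f)$. If $I-A_v$ is invertible for all $v\in\M$, then $\M$ is
finite and
$$
\Pr\{F>x\}\sim\frac{e^{-(n-1)/2}}{\sqrt{2\pi}}
\sum_{v\in\M}{\det}_2(I-A_v)^{-1/2}\;t^{-1}e^{-t^2/2}.
$$
Otherwise $\beta_0\ge-1/2$ in \eqref{main}.
\end{corollary}

\subsection{Non-smooth functions in finite dimension}

Below, \emph{subanalytic} always means globally subanalytic, that is, definable
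in the real field with restricted analytic functions \cite{DM}. Semialgebraic
functions are subanalytic, and so are maxima and minima of finitely many
subanalytic functions. In finite dimension this property replaces both
smoothness and homogeneity. In particular, $\M$ may have boundary points and
corners.

\begin{theorem}\label{th:fin}
Let $\etaa$ be standard normal in $\R^d$, and let $\varphi:\R^d\to\R$ be
subanalytic with $\Pr\{\varphi(\etaa)>t\}>0$ for all $t$. Then
$e^{Q(t)}\Pr\{\varphi(\etaa)>t\}$ has a non-zero power-log expansion for some
finite linear combination $Q$ of positive rational powers of $t$. If $\varphi$
is homogeneous of order one, this expansion may be differentiated term by term
any number of times.
\end{theorem}

For a function $g$ of arbitrary order $\alpha$, one takes
$\varphi=\max(g,0)^{1/\alpha}$. Theorem \ref{th:fin} is a short consequence of
the integration theory of Cluckers and Miller \cite{CM}. Related Gaussian
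integrals are studied by Kaiser and Ruppert \cite{KR}.

Section \ref{sec:ex} contains examples. Theorems \ref{th:tail},
\ref{th:struct} and \ref{th:dens} are proved in Sections \ref{sec:tail},
\ref{sec:struct} and \ref{sec:dens}, and the remaining statements in
Section \ref{sec:rest}.

\section{Discussion and Examples}\label{sec:ex}

In the degenerate case we do not give the coefficients of \eqref{main} in
closed form. They are those of the finite-dimensional integral in Lemma
\ref{l:red} below. The first three examples show that each new feature of
\eqref{main} occurs, and the last three show that the assumptions are needed.
All variables $\eta_j$, $\eta_j'$ are independent $N(0,1)$.

\medskip\noindent\textbf{Example 1.} (Fractional powers)
Let $g(u)=|u|^{2j}-u_1^{2j}$ on $\R^2$. In polar coordinates,
$$
\Pr\{g(\etaa)>x\}=\frac1{2\pi}\int_0^{2\pi}
e^{-t^2(1-\sin^{2j}\phi)^{-1/j}/2}\dd\phi
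\sim\frac2\pi\,\Gamma\Bigl(1+\frac1{2j}\Bigr)(2j)^{1/(2j)}\,t^{-1/j}e^{-t^2/2}.
$$
By Theorem \ref{th:tail}, $I_{2j}(g)$ also has $\beta_0=-1/j$. The case $j=2$
shows that the bound in Corollary \ref{cor} is attained.

\medskip\noindent\textbf{Example 2.} (Logarithms)
Let $g(u)=|u|^4-u_1^2u_2^2$ on $\R^3$, so that $\M$ consists of two crossing
circles. We have $\Pr\{|\etaa|>s\}\sim\sqrt{2/\pi}\,se^{-s^2/2}$, and each of the
two crossing points contributes
$\iint e^{-t^2u_1^2u_2^2/4}\dd u_1\dd u_2\sim4\sqrt\pi\,t^{-1}\log t$ to the
integral over the sphere. Hence
$$
\Pr\{g(\etaa)>x\}\sim\frac{2\sqrt2}{\pi}\,(\log t)\,e^{-t^2/2}.
$$
Logarithms occur already in the third chaos. Let
$$
F=\sum_{i=1}^3\eta_i'(\eta_i^2-1)+\eta_4'\eta_1\eta_2
+\sqrt2\,\eta_5'\eta_1\eta_3+\sqrt2\,\eta_6'\eta_2\eta_3.
$$
By Theorem \ref{th:tail}, deleting the terms $-\eta_i'$ does not change
$\beta_0$ or $\deg P_0$. What remains has the law of $\eta_0\sqrt{g(\etaa)}$.
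In polar coordinates on $\R^4$, the additional non-degenerate angle contributes
$t^{-1}$ and the radial tail contributes an additional factor $t$. So
$\Pr\{F>x\}\sim C(\log t)e^{-t^2/2}$.

\medskip\noindent\textbf{Example 3.} (Fractional powers in the exponent)
Let $F=(\eta_1^2+\eta_2^2)^2-\eta_1^4+\eta_1\eta_2^2$. At a small angle $\phi$
from the second axis, the level $x=t^4$ is reached at a radius $r$ with
$r^2/2=t^2/2+(t^2\phi^4-t\phi)/4+$ smaller terms. Minimising in $\phi$ gives
$Q(t)=t^2/2-\frac3{16}(t^2/4)^{1/3}+o(t^{2/3})$.

\medskip\noindent\textbf{Example 4.} (Infinite differentiability is not enough)
The function $g(u)=|u|(1+2e^{-|u|^2/u_1^2})^{-1/2}$ is homogeneous and $C^\infty$
on $\R^2\setminus\{0\}$. However,
$$
\Pr\{g(\etaa)>t\}=\frac{e^{-t^2/2}}{2\pi}\int_0^{2\pi}
\exp\bigl(-t^2e^{-1/\cos^2\phi}\bigr)\dd\phi
\sim\frac{\sqrt2}{\pi\sqrt{\log t}}\,e^{-t^2/2},
$$
which is not of the form \eqref{main}.

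\medskip\noindent\textbf{Example 5.} (The function $g$ must be positive somewhere)
Let $F=\sum_{j\ge1}j^{-a}(1-\eta_j^2)$ with $1/2<a<1$. Then
$\log\E e^{sF}\sim Cs^{1/a}$ as $s\to\infty$. By Kasahara's Tauberian theorem
\cite{Kas}, $-\log\Pr\{F>x\}\sim C'x^{1/(1-a)}$. For irrational $a$ this rules
out an exponent $Q$ made of rational powers of $x$.

\medskip\noindent\textbf{Example 6.} (Theorem \ref{th:fin} fails in infinite dimension)
Let $\xi_1=\eta_0$, $\xi_2=\sum_{j\ge1}e^{-j}\eta_j^2$, and take the
semialgebraic function $h(y)=y_1-|y_2|^{1/2}$. Then
$$
C^{-1}\Pr\{\xi_2<x^{-2}\}\le\frac{\Pr\{F>x\}}{\Pr\{\eta_0>x\}}
\le\E e^{-x\sqrt{\xi_2}}.
$$
Keeping finitely many terms of $\xi_2$ shows that the right side is $O(x^{-M})$
for every $M$. Making the first $C\log x$ terms small shows that the left side
is at least $e^{-C'\log^2x}$. These two bounds are incompatible with \eqref{main}.

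\section{Proof of Theorem \ref{th:tail}}\label{sec:tail}

We use polar coordinates, as in \cite{HKP}, but only in a large
finite-dimensional subspace. The other variables are handled by a
Cameron--Martin shift and a Taylor expansion, as in \cite{BA}. The subspace is
chosen so large that no degeneracy is left outside it.

Normalise $\hat g=1$, and put $\eps=1/t$ and $n=\max n_i$. Thus $F>x$ means
$h(\delta_\eps\xii)>1$. We use hypercontractivity \cite[Chapter 5]{Janson}:
if $Y$ is a Wiener polynomial of degree at most $k$, then
\begin{equation}\label{hyper}
\|Y\|_q\le(q-1)^{k/2}\|Y\|_2,\qquad q\ge2.
\end{equation}

\subsection{The critical radius}

Let $\mathcal C$ be the finite-dimensional Euclidean space of polynomial curves
$c:\R\to\R^d$ with $\deg c_i\le n_i$. For $y\in\R^d$ put $c_y(r)=\delta_ry$.
The image $\mathcal K$ of the closed unit ball under $\ff$ is compact. We have
$h\le1$ on $\mathcal K$, with equality exactly on $\ff(\M)$. Fix $\gamma>0$ so
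small that $2^\alpha(1-2\gamma)>1$ and $h$ is analytic near
$\mathcal K\cap\{h\ge1-2\gamma\}$. By homogeneity, $h$ is analytic near all
dilates of this set.

Since $h(c_y(r))=r^\alpha h(y)$, compactness and the implicit function theorem
give $\kappa,\gamma_1,\gamma_2\in(0,1)$ such that, for $y\in\mathcal K$ and
$|c-c_y|\le2\kappa$, the following hold.
\begin{description}
\item[(a)] If $h(y)\le1-\gamma$, then $h(c(r))<1$ for $0\le r\le1+\gamma_1$.
\item[(b)] If $h(y)\ge1-2\gamma$, then $h(c(r))<1$ on $[0,1/2]$,
$\partial_rh(c(r))\ge\gamma_2$ on $[1/2,2]$, and $h(c(r))=1$ has a root
$R(c)\in(1/2,2)$. The function $L(c):=R(c)^2/2$ is analytic in a neighborhood
of the compact set of all such curves.
\end{description}
Put $\lambda=\kappa/n$. For $X_1,\ldots,X_n\in\mathcal C$ let
$\rho=\max_k|X_k|^{1/k}$. If $|s|\rho\le\lambda$, then
$|\sum_ks^kX_k|\le\kappa$. So, for $h(y)\ge1-2\gamma$ and $|c-c_y|\le\kappa$,
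we may define
\begin{equation}\label{ell}
\ell(s):=L\Bigl(c+\sum_{k=1}^ns^kX_k\Bigr),\qquad\mbox{and}\qquad
|\ell^{(j)}(s)|\le C_j\rho^j\quad\mbox{for }|s|\rho\le\lambda.
\end{equation}
The bound follows on writing $X_k=\rho^k\bar X_k$ with $|\bar X_k|\le1$.
Put $K=\max(4/\lambda^2,2C_2)$. All these constants depend only on $h$ and $\ff$.

\subsection{Splitting the space}

Take an orthonormal basis $e_1,e_2,\ldots$ with $e_1\in\M$. For an even $N$,
let $E$ be the span of $e_1,\ldots,e_N$, let $S$ be its unit sphere, and let
$\Pi$ be the projection onto $E^\perp$. Then
$$
\sigma:=\max_i\|(\Pi\otimes{\rm id})f_{in_i}\|+1/N\to0\quad\mbox{as }N\to\infty.
$$
Write $\xii=\xii(U,W')$, where $U=\sum_{j\le N}W(e_j)e_j$ and $W'$ is the
restriction of $W$ to $E^\perp$. This is a polynomial in $U$ whose coefficients
are Wiener polynomials of $W'$. For $u\in E$ and $z\in E^\perp$ put
$\tilde\pp(u+z)=\E\,\xii(u,W'+z)$, where $W'+z$ is the Cameron--Martin shift.
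The map $\tilde\pp$ arises from $\pp$ on replacing each power $u_j^k$, $j\le N$,
by $H_k(u_j)$. Hence the $i$th coordinate of $\tilde\pp-\pp$ has degree at most
$n_i-2$. The map $\pp_\eps(y):=\delta_\eps\tilde\pp(y/\eps)$ is polynomial in
$\eps$, and $\pp_0=\ff$.

For $\theta\in S$ and $z\in B:=\{z\in E^\perp:|z|\le2\}$, the identity
$H_k(a+b)=\sum_j\binom kjH_j(a)b^{k-j}$ gives
\begin{equation}\label{shift}
\delta_\eps\xii(r\theta/\eps,W'+z/\eps)=c(r)+\sum_{k=1}^n\eps^kX_k(r),
\end{equation}
where
$$
c(r)=\pp_\eps(r\theta+z),\qquad
X_k(r)=\frac1{k!}I_k\bigl(\Pi^{\otimes k}\nabla^k\pp_\eps(r\theta+z)\bigr).
$$
Thus $c\in\mathcal C$, the $X_k$ are $\mathcal C$-valued elements of the $k$th
chaos of $W'$, and $X_1=W(\nabla_zc)$. Uniformly in $\theta\in S$, $z\in B$ and
$|\eps|\le\eps_0(N)$,
\begin{equation}\label{small}
|c-c_{\ff(\theta)}|+\|\nabla_zc\|+\|\nabla_z^2c\|+\sum_k\|X_k\|_2\le C\sigma,
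\end{equation}
with $C$ independent of $N$. Indeed, at $\eps=0$ every term on the left
involves a tensor $f_{in_i}$ with at least one argument in $E^\perp$. For fixed
$N$ the bound extends to small $\eps$ by uniform continuity.

Let $\Theta=\{\theta\in S:g(\theta)\ge1-2\gamma\}$. By \eqref{small} and
\eqref{hyper} we can fix $N$, depending only on $h$ and $\ff$, so large that
for all $z\in B$ and $|\eps|\le\eps_0(N)$
\begin{align}
&|c-c_{\ff(\theta)}|\le\kappa,\qquad \E e^{K\rho^2}\le2n
&&\mbox{for }\theta\in S,\label{N1}\\
&|\nabla_zL(c)|\le\tfrac12,\qquad\|\nabla_z^2L(c)\|\le\tfrac12,\qquad
\|\ell''(0)\|_2\le\tfrac14&&\mbox{for }\theta\in\Theta.\label{N2}
\end{align}
From now on constants may depend on $N$.

By \eqref{N2}, for $\theta\in\Theta$ the function $L(c)+|z|^2/2$ is strictly
convex on $B$. Its minimiser $z(\theta,\eps)$ is the fixed point of the
contraction $z\mapsto-\nabla_zL(c)$, so that
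\begin{equation}\label{stat}
z(\theta,\eps)=-\nabla_zL(c),\qquad|z(\theta,\eps)|\le1/2.
\end{equation}
By the analytic implicit function theorem in Hilbert space, $z(\theta,\eps)$ is
analytic in a neighborhood of $\Theta\times\{0\}$. We set
$$
\Phi(\theta,\eps)=\min_{z\in B}\bigl(L(c)+|z|^2/2\bigr),\qquad
\mu(\eps)=\min_{\theta\in\Theta}\Phi(\theta,\eps).
$$
The function $\Phi$ is analytic near $\Theta\times\{0\}$ as well.

\begin{lemma}\label{l:mu}
For small $\eps\ge0$ we have $2\mu(\eps)=\min\{|y|^2:h(\pp_\eps(y))\ge1\}$, and
every minimiser $\theta$ of $\Phi(\cdot,\eps)$ satisfies $g(\theta)>1-\gamma$.
Moreover, $\mu(\eps)/\eps^2=Q(t)+Q_0(t)$, where $Q$ has the form stated in
Theorem \ref{th:tail} and satisfies \eqref{rate}, and $Q_0$ is a convergent
power series in $t^{-1/q}$ for some integer $q\ge1$.
\end{lemma}

\begin{proof}
The point $y=R(c)\theta+z$ satisfies $h(\pp_\eps(y))=1$ and
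$|y|^2/2=L(c)+|z|^2/2$. So $2\mu(\eps)$ is attained as $|y|^2$ at an admissible
point. Since $\Phi(e_1,0)\le1/2$, we have $2\mu(\eps)<(1+\gamma_1)^2$ for small
$\eps$. Conversely, let $y=r\theta+z$ be admissible with $|y|\le1+\gamma_1$.
Then $g(\theta)>1-\gamma$ by (a), and $r\ge R(c)$ by (b). Hence
$|y|^2/2\ge\Phi(\theta,\eps)$. This proves the first two claims, and shows that
$\mu(0)=1/2$.

The same argument applies with $\pp$ in place of $\tilde\pp$. This replacement
changes $c$, and therefore $\Phi$ and $\mu$, by $O(\eps^2)$. Hence
$\mu(\eps)/\eps^2$ equals the right side of \eqref{rate}. Finally, $\Theta$ is
compact and semianalytic, so $\mu$ is subanalytic. It is thus a convergent
Puiseux series for small $\eps>0$. It is also Lipschitz, so
$\mu(\eps)=1/2+O(\eps)$.
\end{proof}

\subsection{Reduction to a finite-dimensional integral}

A quantity is called \emph{negligible} if it is
$O(e^{-(1+\gamma_1)/(2\eps^2)})$, uniformly in $\theta$. Let ${\rm d}\theta$
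denote the uniform distribution on $S$.

\begin{lemma}\label{l:red}
There are functions $a_j(\theta,\eps)$, analytic near $\Theta\times\{0\}$, with
$a_0>0$, such that for every $J$, up to a negligible term,
\begin{equation}\label{red}
\Pr\{F>x\}=\eps^{2-N}\int_\Theta e^{-\Phi(\theta,\eps)/\eps^2}
\Bigl(\sum_{j<J}\eps^ja_j(\theta,\eps)+O(\eps^J)\Bigr)\dd\theta.
\end{equation}
Moreover, the event $\{F>x\}$ is contained in the union of an event of
negligible probability and an event on which $h$ is smooth near $\xii$ and
$DF:=\sum_i\partial_ih(\xii)D\xi_i$ satisfies $|DF|\ge\gamma_2t^{\alpha-1}$.
\end{lemma}

\begin{proof}
Write $U=\chi\zeta$, where $\chi=|U|$, $\zeta$ is uniform on $S$, and $\chi$,
$\zeta$, $W'$ are independent. We condition on $\zeta=\theta$. The probability
$\Pr\{\eps\chi>1+\gamma_1\}$ is negligible. By \eqref{N1}, so is
\begin{equation}\label{rho}
\Pr\{\eps\rho>\lambda\}\le2n\,e^{-4/\eps^2}.
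\end{equation}

First use \eqref{shift} with $z=0$ and $r=\eps\chi$. Outside the two events just
mentioned, $F>x$ implies $\theta\in\Theta$ by (a). By (b), the derivative of $F$
in $\chi$ is then at least $\gamma_2\eps^{1-\alpha}$. This derivative is
$\langle DF,\zeta\rangle$, so the last claim follows. We also see that the
directions $\theta\notin\Theta$ make a negligible contribution.

Now let $\theta\in\Theta$ and $z=z(\theta,\eps)$. By the Cameron--Martin formula
and \eqref{shift}, the conditional probability of $F>x$ equals
$$
\E\Bigl\{\Lambda;\ h\Bigl(c(\eps\chi)+\sum_k\eps^kX_k(\eps\chi)\Bigr)>1\Bigr\},
\qquad\Lambda=\exp\Bigl(-\frac{W(z)}\eps-\frac{|z|^2}{2\eps^2}\Bigr).
$$
Here $\E\Lambda=1$ and $\E\Lambda^2\le e^{1/(4\eps^2)}$. The part of the
expectation on $\{\eps\chi>2\}$ is negligible by independence. The part on
$\{\eps\rho>\lambda\}$ is negligible by \eqref{rho} and the Cauchy--Schwarz
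inequality. Elsewhere, by (b), the event is $\{\chi^2/2>\ell(\eps)/\eps^2\}$.
As $N$ is even,
$$
\Pr\{\chi^2/2>w/\eps^2\}=\eps^{2-N}e^{-w/\eps^2}b(w,\eps),\qquad
b(w,\eps):=\sum_{j<N/2}\frac{\eps^{N-2-2j}w^j}{j!}.
$$
By \eqref{stat},
$$
\ell'(0)=L'(c)X_1=W(\nabla_zL(c))=-W(z).
$$
So the terms of order $1/\eps$ cancel in $e^{-\ell(\eps)/\eps^2}\Lambda$. Up to a
negligible term, the conditional probability is therefore
$\eps^{2-N}e^{-\Phi(\theta,\eps)/\eps^2}\,\E\{T(\eps);\eps\rho\le\lambda\}$, where
$$
T(s):=b(\ell(s),\eps)\exp\Bigl(-\int_0^1(1-u)\ell''(us)\dd u\Bigr).
$$
In $T(s)$ the parameters $\theta$ and $\eps$, and with them $c$ and the $X_k$,
are held fixed. By \eqref{ell},
$$
|T^{(j)}(s)|\le C_j'(1+\rho)^{3j}e^{C_2\rho^2/2}
\quad\mbox{for }|s|\rho\le\lambda.
$$
Since $K\ge2C_2$, the right side is bounded in $L^2$, uniformly in
$(\theta,\eps)$. Expand $T(\eps)$ by Taylor's formula at $s=0$. By \eqref{rho},
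removing the restriction $\eps\rho\le\lambda$ from the coefficients costs
$O(\eps^J)$. We obtain \eqref{red} with $a_j=\E T^{(j)}(0)/j!$. In particular,
\begin{equation}\label{a0}
a_0=b(L(c),\eps)\,\E e^{-\ell''(0)/2}>0.
\end{equation}

It remains to prove analyticity. We have $T^{(j)}(0)=Ye^{-Y'}$, where
$Y'=\ell''(0)/2$ and $Y$ are Wiener polynomials of degrees at most $2$ and $3j$.
Both are polynomials in the coordinates of the $X_k$ with coefficients analytic
in $(\theta,\eps)$. By \eqref{hyper}, multiplication of Wiener polynomials of
bounded degree is continuous in $L^2$. So $Y$ and $Y'$ are analytic
$L^2$-valued functions of $(\theta,\eps)$. Again by \eqref{hyper},
$$
|\E\,YY'^k|\le\|Y\|_2(2k)^k\|Y'\|_2^k.
$$
Hence the series $\sum_k\E\,Y(-Y')^k/k!$ defines an analytic function of
$(Y,Y')$ for $\|Y'\|_2<1/(2e)$. By \eqref{N2} we have $\|Y'\|_2\le1/8<1/(2e)$.
\end{proof}

\subsection{Laplace integrals with a subanalytic phase}

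A \emph{constructible} function is a polynomial in subanalytic functions and
logarithms of positive subanalytic functions. We use three known facts.
\begin{description}
\item[(i)] A subanalytic function of one variable is a convergent Puiseux series
at $0+$ and at $+\infty$ \cite{DM}. So a constructible function of $\eps$ has a
power-log expansion in $1/\eps$, which is non-zero unless the function vanishes
for small $\eps$.
\item[(ii)] If a constructible function is integrable in some of its variables
for all values of the others, then the integral is constructible
\cite[Theorem 1.3]{CM}.
\item[(iii)] Given finitely many subanalytic functions of $(s,\eps)$, their
domain splits into finitely many subanalytic graphs and bands over the $s$-axis.
On each band, each of the functions has the form
$$
w_0(s)|\eps-\vartheta(s)|^{r_0}\,
\mathcal U\bigl(w_1(s)|\eps-\vartheta(s)|^{r_1},\ldots,
w_k(s)|\eps-\vartheta(s)|^{r_k}\bigr).
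$$
Here $\vartheta$ and the $w_i$ are subanalytic, the $r_i$ are rational, the
argument of $\mathcal U$ is bounded, and $\mathcal U$ is analytic and non-zero on
the closure of its range. Either $\vartheta=0$, or $\eps/\vartheta(s)$ lies
between two positive constants on the band. This is the preparation theorem of
Lion and Rolin \cite{LR}, as stated in \cite[Theorem 2.4]{CM}.
\end{description}

\begin{lemma}\label{l:lap}
Let $a$ and $\Psi\ge0$ be subanalytic functions on a subanalytic set
$\Omega\subset\R^N\times(0,\eps_0)$ with fibres $\Omega_\eps$. Suppose that
$\int_{\Omega_\eps\cap\{\Psi\le s\}}|a|\dd u\le C(s+1/\eps)^C$ for all $s>0$.
Then $\int_{\Omega_\eps}ae^{-\Psi}\dd u$ has a power-log expansion in $t=1/\eps$,
possibly zero.
\end{lemma}

\begin{proof}
By (ii), $V(s,\eps)=\int_{\Omega_\eps\cap\{\Psi\le s\}}a\dd u$ is constructible.
The integral in question equals $\int_0^\infty e^{-s}V(s,\eps)\dd s$.

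Apply (iii) to the subanalytic functions from which $V$ is built. For large
$s_0$ and $q$, the region $\{s>s_0,\ 0<\eps<s^{-q}\}$ lies in a single band, and
$\vartheta=0$ on this band because it reaches down to $\eps=0$. Discard the
$w_i$ which vanish for large $s$. Then boundedness forces $r_i\ge0$ for $i\ge1$.
The arguments of $\mathcal U$ with $r_i=0$ converge as $s\to\infty$. After $q$
is increased, those with $r_i>0$ tend to zero uniformly in the region as
$s\to\infty$. So, for large $s_0$, the argument stays in a small ball on which
$\mathcal U$ is analytic and non-zero.

Expand $\mathcal U$ and $\log|\mathcal U|$ by Taylor's formula in the arguments
with $r_i>0$. For every $M$ we obtain, in the region,
$$
V(s,\eps)=\sum_{r,k}v_{r,k}(s)\,\eps^r(\log\eps)^k+O(s^{C_M}\eps^M).
$$
The sum is finite, the $r$ are rational, and the $v_{r,k}$ are measurable and
polynomially bounded on $(s_0,\infty)$. Multiply by $e^{-s}$ and integrate over
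$s_0<s<\eps^{-1/q}$. The range $s\ge\eps^{-1/q}$ contributes $O(\eps^M)$, both to
the integral of $V$ and to that of each term. So $\int_{s_0}^\infty e^{-s}V\dd s$
has a power-log expansion.

On $[0,s_0]$ the function $e^{-s}$ is subanalytic. Hence
$\int_0^{s_0}e^{-s}V\dd s$ is constructible by (ii), and (i) applies to it.
\end{proof}

We can now finish the proof of Theorem \ref{th:tail}. Put
$\Psi=(\Phi(\theta,\eps)-\mu(\eps))/\eps^2\ge0$. An integral over $\Theta$ is a
constant multiple of a Lebesgue integral over the cone
$\{r\theta:0<r\le1,\ \theta\in\Theta\}$. So by Lemma \ref{l:lap} each integral
$\int_\Theta a_je^{-\Psi}\dd\theta$ has a power-log expansion.

Let $\theta_\eps$ minimise $\Phi(\cdot,\eps)$. By Lemma \ref{l:mu}, $\Theta$
contains a cap of fixed radius around $\theta_\eps$, and on this cap
$\Psi\le C|\theta-\theta_\eps|^2/\eps^2$. Therefore
$$
\int_\Theta a_0e^{-\Psi}\dd\theta\ge C^{-1}\eps^{N-1}.
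$$
Since $\mu(\eps)\to1/2$, negligible terms are $O(\eps^Me^{-\mu(\eps)/\eps^2})$
for every $M$. As $J$ is arbitrary in \eqref{red}, the function
$e^{\mu(\eps)/\eps^2}\Pr\{F>x\}$ has a power-log expansion, and it is at least
$C^{-1}\eps$. Multiplying by $e^{-Q_0(t)}$ gives \eqref{main}.

If all $f_{i,n_i-1}$ vanish, then $\pp_\eps=\ff+O(\eps^2)$, and so
$\Phi(\theta,\eps)=\Phi(\theta,0)+O(\eps^2)$. Hence $Q(t)=t^2/2$ and
\begin{equation}\label{order}
\Pr\{F>x\}\asymp\eps^{2-N}\int_\Theta e^{-\Phi(\theta,0)/\eps^2}\dd\theta.
\end{equation}
The right side depends only on $h$ and $\ff$. \qed

\section{Proof of Theorem \ref{th:struct}}\label{sec:struct}

Products and directional derivatives of forms are again forms. By the product
formula, the leading form of a product of Wiener polynomials is the product of
their leading forms. If $G$ has leading form $f$ and $\partial_kf\ne0$, then
$D_kG:=\langle DG,k\rangle$ has leading form $\partial_kf$.

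Let $\mathcal D_n$ be the space of forms of degree $n$ that are \emph{finite}
sums of products of two forms of positive degree. Thus $\mathcal D_1=\{0\}$.
Call a finite family of forms of positive degrees \emph{free} if, for each $n$,
its members of degree $n$ are linearly independent modulo $\mathcal D_n$.
For a form $f$ and $k=(k_1,\ldots,k_M)\in\HH^M$, let $f|_k$ be the polynomial
$s\mapsto f(\sum_js_jk_j)$ on $\R^M$. The next lemma adapts the argument of
\cite{BDE}.

\begin{lemma}\label{l:dom}
Let $f_1,\ldots,f_m$ be free. Then no non-zero polynomial in the coefficients of
$f_1|_k,\ldots,f_m|_k$ vanishes for all $k\in\HH^M$.
\end{lemma}

\begin{proof}
Let $y_{i\nu}(k)$ be the coefficient of $s^\nu$ in $f_i|_k$. Suppose that
$P(y(k))=0$ for all $k$, with $P\ne0$ of minimal degree. Let $n$ be the largest
degree of a form $f_i$ whose coefficients occur in $P$. By minimality, there are
$i_0,\nu_0$ and $k$ with $\deg f_{i_0}=n$ and $\partial_{i_0\nu_0}P(y(k))\ne0$.

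Replace each $k_j$ by $k_j+b_jz$, where $b\in\R^M$ and $z\in\HH$. This adds to
$y_{i\nu}(k)$ forms in $z$ of degrees $1,\ldots,\deg f_i$. The last of them is
$\binom{|\nu|}{\nu}b^\nu f_i(z)$. Expand $P$ at $y(k)$ and collect the terms of
degree $n$ in $z$. The non-linear terms of the expansion contribute elements of
$\mathcal D_n$. Hence
$$
\sum_{i:\,\deg f_i=n}\Bigl(\sum_{|\nu|=n}\binom n\nu b^\nu\,
\partial_{i\nu}P(y(k))\Bigr)f_i\in\mathcal D_n.
$$
The coefficient of $f_{i_0}$ is a non-zero polynomial in $b$. This contradicts
freeness.
\end{proof}

\begin{lemma}\label{l:der}
Let $f_1,\ldots,f_m$ be free and of degrees at least $2$. Then for every $l$
there is $k\in\HH^l$ such that the family $(\partial_{k_j}f_i)_{i\le m,\,j\le l}$
is free.
\end{lemma}

\begin{proof}
Call a family of forms \emph{$q$-dependent} if a non-trivial linear combination
of its members of one degree is a sum of at most $q$ products of two forms of
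positive degree. This property passes to the restrictions $|_{k'}$.

Consider the families of $ml$ forms on $\R^M$ with the same degrees as the
$\partial_{k_j}f_i$. In a $q$-dependent family, some member, of degree $e$ say,
is determined by the other members and by $O(M^{e-1})$ parameters. The space of
forms of degree $e$ has dimension of order $M^e$. So for large $M=M(q)$ the
$q$-dependent families form a semialgebraic set of positive codimension. Let
$P_q$ be a non-zero polynomial vanishing on this set.

For $k'\in\HH^M$, the coefficients of the $(\partial_{k_j}f_i)|_{k'}$ are
distinct coefficients of the $f_i|_{(k,k')}$, namely those of the monomials of
degree one in the first $l$ variables. By Lemma \ref{l:dom} there is $k'$ for
which
$$
k\mapsto P_q\bigl(((\partial_{k_j}f_i)|_{k'})_{i,j}\bigr)
$$
is a non-zero continuous polynomial on $\HH^l$. It is non-zero on a dense open
set, and for $k$ in this set the family $(\partial_{k_j}f_i)$ is not
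$q$-dependent. By Baire's theorem, some $k$ belongs to these sets for all $q$.
\end{proof}

\begin{lemma}\label{l:nd}
If the leading forms of Wiener polynomials $G_1,\ldots,G_m$ are free, then
$\lambda(G):=\min_{|a|=1}|\sum_ia_iDG_i|$ has finite negative moments of all
orders.
\end{lemma}

\begin{proof}
We use induction on the largest degree. If it is one, the $DG_i$ are linearly
independent deterministic vectors. Otherwise write a unit vector $a$ as
$(a',a'')$, where $a'$ corresponds to the $G_i$ of degree one.

Fix $l$, and apply Lemma \ref{l:der} to the leading forms of degree at least
$2$. By the induction hypothesis, the resulting vector $(D_{k_j}G_i)$ is
non-degenerate in the sense of Malliavin. It therefore has a density in the
Schwartz class \cite[Proposition 2.1.5]{Nualart}. Its orthogonal projections
$(\sum_ia_i''D_{k_j}G_i/|a''|)_{j\le l}$ then have densities bounded uniformly
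in $a''\ne0$. The $G_i$ of degree one add only a constant to
$\sum_ia_iD_{k_j}G_i$. Consequently,
$$
\Pr\Bigl\{\Bigl|\sum_ia_iDG_i\Bigr|\le\eps\Bigr\}
\le C(\eps/|a''|)^l\le C\eps^{l/2}\qquad\mbox{if }|a''|\ge\sqrt\eps.
$$
If $|a''|<\sqrt\eps$ and $\eps$ is small, then $|\sum_ia_i'DG_i|\ge C^{-1}$. The
same event now forces $\max_i|DG_i|\ge C'^{-1}\eps^{-1/2}$, which has probability
$O(\eps^{l/2})$. So the bound $O(\eps^{l/2})$ holds uniformly in $a$.

Take an $\eps^2$-net of the unit sphere with $O(\eps^{-2m})$ points, and discard
the event $\sum_i|DG_i|>1/\eps$. We get
$\Pr\{\lambda(G)\le\eps\}=O(\eps^{l/2-2m})$, and $l$ is arbitrary.
\end{proof}

As in \cite{ESS}, choose for each $n\ge1$ an algebraic basis of a complement of
$\mathcal D_n$ in the space of forms of degree $n$. Call the multiple integrals
of the basis elements \emph{generators}. The leading form of a Wiener polynomial
is a linear combination of basis elements plus a finite sum of products $f'f''$
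of forms of lower degree. Subtracting the corresponding generators and the
products of the multiple integrals of $f'$ and $f''$ lowers the degree. By
induction, every Wiener polynomial is a polynomial in finitely many generators.
Any finite set of generators satisfies the condition of Lemma \ref{l:nd}. Since
$\lambda(G)^2$ is the smallest eigenvalue of $(\langle DG_i,DG_j\rangle)$, the
first assertion of Theorem \ref{th:struct} is proved.

For the second assertion we use a localised form of the standard integration by
parts \cite[Section 2.1]{Nualart}.

\begin{lemma}\label{l:ibp}
Let $F=h(\xii)$, where $h$ is any smooth function whose derivatives have
polynomial growth. Let $\psi$ be smooth and bounded together with all its
derivatives, and suppose that $\E\{|DF|^{-q};F\in\supp\psi\}<\infty$ for all $q$.
Then $F$ has a smooth density on every open interval on which $\psi=1$. There,
$$
p_F^{(j)}(x)=(-1)^j\,\E\{V_{j+1};F>x\},\qquad
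|V_j|\le Y_j(1+|DF|^{-1})^{K_j}\,{\mathbb I}\{F\in\supp\psi\},
$$
for some constants $K_j$ and non-negative Wiener polynomials $Y_j$.
\end{lemma}

\begin{proof}
Put $V_0=\psi(F)$ and $V_{j+1}=D^*(V_j\,DF/|DF|^2)$, where $D^*$ is the
divergence. If $Y$ is a Wiener polynomial, then so are $\langle DY,D\xi_i\rangle$
and $D^*D\xi_i$. By induction, $V_j$ is a finite sum of terms, each the product
of some $\psi^{(k)}(F)$, a power of $|DF|^{-2}$, derivatives of $h$ at $\xii$,
and a Wiener polynomial. This gives the bound. These operations are justified by
replacing $|DF|^2$ with $|DF|^2+\tau$ and letting $\tau\downarrow0$, since the
bounds lie in every $L^q$. For test functions $u$ we obtain
$\E\,u'(F)V_j=\E\,u(F)V_{j+1}$, which yields the formula for $p_F^{(j)}$.
\end{proof}

Let $F=\qq(G)$ be a non-constant Wiener polynomial. It has a density because $G$
has one and $\qq$ is a non-constant polynomial. The polynomial $\qq$ has finitely
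many critical values. Let $\Delta$ be a compact interval containing none of
them. On the closed set $\qq^{-1}(\Delta)$ the function $1/|\nabla\qq|$ is
continuous and semialgebraic, and so it has polynomial growth. Since
$|DF|\ge\lambda(G)|\nabla\qq(G)|$, Lemma \ref{l:ibp} applies to every $\psi$
supported in $\Delta$. \qed

\section{Proof of Theorem \ref{th:dens}}\label{sec:dens}

We keep the normalisation $\hat g=1$. It is enough to bound the derivatives of
the tail up to a power of $t$, for the following reason.

\begin{lemma}\label{l:int}
Let a smooth function $u(t)$ have a power-log expansion, and let each derivative
of $u$ have polynomial growth. Then the expansion may be differentiated term by
term any number of times.
\end{lemma}

\begin{proof}
Let $\Delta$ be $u$ minus a partial sum, with $\Delta=O(t^{-M})$. We have
$\Delta^{(j+1)}=O(t^{C_j})$ with $C_j$ independent of $M$. Taylor's formula on
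$[t,t+\tau]$, $0<\tau\le1$, gives
$|\Delta^{(j)}(t)|\le C(\tau^{-j}t^{-M}+\tau t^{C_j})$. Take
$\tau=t^{-M/(j+1)}$ and let $M$ be large.
\end{proof}

By Theorem \ref{th:tail}, $\Pr\{F>x\}=e^{-(1+o(1))t^2/2}$. H\"older's inequality
with exponent $t^2$ and \eqref{hyper} show that, for every Wiener polynomial $Y$,
\begin{equation}\label{cond}
\E\{|Y|;F>x\}\le\|Y\|_{t^2}\,\Pr\{F>x\}^{1-1/t^2}\le Ct^{\deg Y}\Pr\{F>x\}.
\end{equation}

Suppose first that $n_i=1$ and $f_{i0}=0$ for all $i$. Then $F=g(\etaa)$, where
$\etaa$ is standard normal in a space of some finite dimension $k$. As in
\cite{HKP}, scaling gives
$$
\Pr\{F>t^\alpha\}=(2\pi)^{-k/2}\,t^k\int_{\{g>1\}}e^{-t^2|v|^2/2}\dd v.
$$
For $t\ge1$, the $j$th derivative in $t$ is at most
$C\,\E\{(1+|\etaa|^2)^j;F>x\}$ in modulus. By \eqref{cond}, Lemma \ref{l:int}
applies to $e^{Q(t)}\Pr\{F>t^\alpha\}$.

Now let $h$ be analytic on $\R^d\setminus\{0\}$. Write $\xii=\qq(G)$ by Theorem
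\ref{th:struct}, and put $\varphi=h\circ\qq$. For $y\ne0$ we have
$h(y)=r^\alpha h(\delta_{1/r}y)$, where $r=r(y)$ is the semialgebraic function
given by $|\delta_{1/r}y|=1$. So $h$ and $\varphi$ are definable in the real field
with restricted analytic functions and real powers. By Miller's theorem
\cite{Miller}, this structure is o-minimal and polynomially bounded.

The function $\varphi$ is analytic on $\{\varphi>0\}$. Its positive critical
values form a definable set of measure zero, which is therefore finite. Let
$x_1>0$ exceed all of them. On the closed set $\{\varphi\ge x_1\}$ the function
$1/|\nabla\varphi|$ is continuous and definable, so it has polynomial growth.
Since $|DF|\ge\lambda(G)|\nabla\varphi(G)|$ when $F\ge x_1$,
$$
\E\{|DF|^{-q};F\ge x_1\}<\infty\quad\mbox{for all }q.
$$
Replace $h$ by $\psi_0(h)h$, where $\psi_0:\R\to[0,1]$ is smooth, vanishes below
$x_1/4$ and equals $1$ above $x_1/2$. This does not affect levels above $x_1/2$.
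By homogeneity, the new function is smooth with derivatives of polynomial
growth. So Lemma \ref{l:ibp} applies with $\psi$ supported in $[x_1,\infty)$ and
equal to $1$ on $(x_1+1,\infty)$.

We estimate $\E\{|V_j|;F>x\}$. By Lemma \ref{l:red}, the event
$\{F>x,\ |DF|<\gamma_2t^{\alpha-1}\}$ has probability
$O(e^{-(1+\gamma_1)t^2/2})$. Since $V_j$ belongs to every $L^q$, H\"older's
inequality with a large fixed $q$ shows that this event contributes
$o(\Pr\{F>x\})$. On the rest of $\{F>x\}$ we have $|V_j|\le Ct^{K_j}Y_j$, and
\eqref{cond} applies. Thus, for every $j$,
$$
|p_F^{(j)}(x)|\le Ct^{C}\,\Pr\{F>x\}
$$
with $C$ depending on $j$. Again Lemma \ref{l:int} applies to
$e^{Q(t)}\Pr\{F>t^\alpha\}$.

In both cases the formula for $p_F$ follows from $Q'(t)\sim t$ and
${\rm d}t/{\rm d}x=t/(\alpha x)$. \qed

\section{Proofs of Theorems \ref{th:nd} and \ref{th:fin} and of Corollary
\ref{cor}}\label{sec:rest}

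We use the notation of Section \ref{sec:tail}. The set $\M$ is compact, because
a weak limit of maximisers is a maximiser and so has norm one. At $\eps=0$ the
map $(\theta,z)\mapsto y=R(c)\theta+z$ parametrises the hypersurface $\{g=1\}$
near $\M$. At $v\in\M$ we have $\nabla g(v)=\alpha v$, so the Hessian of $|y|^2/2$
on this hypersurface is $I-A_v$. By \eqref{N2}, the Hessian in $z$ alone is
positive definite. Minimising in $z$ therefore replaces the full Hessian by a
Schur complement, and this preserves the dimension of the kernel.

\begin{proof}[Proof of Theorem \ref{th:nd}]
The construction of $\Phi$ and the first two claims of Lemma \ref{l:mu} use only
two derivatives of $h$. Now $L\in C^{2l+2}$ and $z(\theta,\eps)\in C^{2l+1}$.
Also $\Phi\in C^{2l+2}$, because its first derivatives are those of $L(c)$ at
fixed $z$. In the proof of Lemma \ref{l:red}, the function $T$ is of class
$C^{2l}$. Uniform continuity of $L^{(2l+2)}$ and the $L^2$ bound on
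$(1+\rho)^je^{C_2\rho^2/2}$ give \eqref{red} with the sum over $j\le2l$ and with
remainder $o(\eps^{2l})$. Since $T^{(j)}(0)$ involves $j+2$ derivatives of $L$,
we have $a_j\in C^{2l-j}$.

The symmetry $W'\mapsto-W'$ turns $T(s)$ into $T(-s)$, so $a_j=0$ for odd $j$.
By the parity assumption, $\pp_\eps$ is even in $\eps$, and hence so are $\Phi$
and the $a_j$. In particular,
$(\Phi(\theta,\eps)-\Phi(\theta,0))/\eps^2$ is of class $C^{2l}$.

By the remarks above, $\Phi(\cdot,0)$ attains its minimum $1/2$ on a compact
$m$-dimensional $C^{2l+2}$-submanifold of the interior of $\Theta$, and its
Hessian is positive definite in the normal directions. Pass to tubular
coordinates with normal variable $\eps w$, $w\in\R^{N-1-m}$. This produces the
factor $\eps^{2-N}\eps^{N-1-m}=t^{m-1}$. Expand the integrand in $\eps$ up to
order $2l$; the remainder is dominated by a Gaussian function of $w$. The
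integrand is invariant under $(\eps,w)\mapsto(-\eps,-w)$, so the terms of odd
order integrate to zero. This is \eqref{old}, and $h_0>0$ because $a_0>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Non-degenerate maxima are isolated, so in the first case $\M$ is finite. We may
choose $E$ to contain $\M$ in the first case, and a degenerate $v\in\M$ in the
second. For $v\in\M\cap E$, split $A_v$ into blocks $A_{ij}$ according to
$v^\perp=(E\cap v^\perp)\oplus E^\perp$. Then $z(v,0)=0$, and the Hessian of
$\Phi(\cdot,0)$ at $v$ is
$$
\Sigma_v=I-A_{11}-A_{12}(I-A_{22})^{-1}A_{21}.
$$

Suppose that $\Sigma_v$ is singular. Take local coordinates
$(s,w)\in\R\times\R^{N-2}$ with $s$ along a null vector. The Taylor series of
$\Phi(\cdot,0)-1/2\ge0$ has no term $s^3$, so this function is at most
$C(s^4+|w|^2)$. By \eqref{order}, $\Pr\{F>x\}\ge C^{-1}\eps^{1/2}e^{-t^2/2}$.
Thus $\beta_0\ge-1/2$.

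In the non-degenerate case we evaluate \eqref{red} at $\theta=v$, $\eps=0$.
There $L'(c)X=-X(1)/n$, $X_1=0$ and $X_2(1)=\frac n2I_2(A_{22})$. So \eqref{a0}
gives
$$
a_0(v,0)=\frac{2^{1-N/2}}{\Gamma(N/2)}\,\E e^{I_2(A_{22})/2}
=\frac{2^{1-N/2}}{\Gamma(N/2)}\,{\det}_2(I-A_{22})^{-1/2}.
$$
Next, $\pp_\eps=f-\frac12\eps^2\Delta_Ef+O(\eps^4)$, where $\Delta_E$ is the
Laplacian on $E$, and $\Delta_Ef(v)=n(n-1+\tr A_{11})$. Hence
$$
\Phi(v,\eps)=\tfrac12+\tfrac12\eps^2(n-1+\tr A_{11})+O(\eps^4).
$$
The sphere $S$ has area $2\pi^{N/2}/\Gamma(N/2)$. By the classical Laplace
formula, the point $v$ contributes
$$
\frac{e^{-(n-1)/2}}{\sqrt{2\pi}}
\bigl(e^{\tr A_{11}}\det\Sigma_v\;{\det}_2(I-A_{22})\bigr)^{-1/2}\,
t^{-1}e^{-t^2/2}.
$$
The product in parentheses equals $\det_2(I-A_v)$. This is Schur's formula when
$A_v$ has finite rank, and it extends by continuity in the Hilbert--Schmidt norm.
\end{proof}

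\begin{proof}[Proof of Theorem \ref{th:fin}]
Let $\Omega_\eps$ be the interior of $\{\varphi>1/\eps\}$. It differs from this
subanalytic set by a null set, so it is non-empty. The function
$\omega(\eps)=\inf_{\Omega_\eps}|u|^2/2$ is subanalytic. By (i), it is the sum of
a finite combination $Q(t)$ of positive rational powers of $t=1/\eps$ and a
convergent series in non-positive powers.

Apply Lemma \ref{l:lap} with $a=(2\pi)^{-d/2}$ and $\Psi=|u|^2/2-\omega(\eps)$.
It gives a power-log expansion of $e^{\omega(\eps)}\Pr\{\varphi(\etaa)>t\}$. This
function is at least a constant multiple of the volume of
$\Omega_\eps\cap\{\Psi<1\}$. That volume is positive and constructible, so by (i)
the expansion is non-zero.

If $\varphi$ is homogeneous of order one, then $\omega(\eps)$ is proportional to
$t^2$. So \eqref{cond} remains valid, and the first case of Section
\ref{sec:dens} applies without change.
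\end{proof}

\begin{thebibliography}{99}

\bibitem{AS}
Albeverio, S., and Steblovskaya, V. (1999)
Asymptotics of infinite-dimensional integrals with respect to smooth measures I.
{\it Infin. Dimens. Anal. Quantum Probab. Relat. Top.} {\bf 2}, 529--556.

\bibitem{AGV}
Arnold, V. I., Gusein-Zade, S. M., and Varchenko, A. N. (1988)
{\it Singularities of Differentiable Maps, Vol. II}. Birkh\"auser, Boston.

\bibitem{BA}
Ben Arous, G. (1988)
M\'ethodes de Laplace et de la phase stationnaire sur l'espace de Wiener.
{\it Stochastics} {\bf 25}, 125--153.

\bibitem{BDE}
Bik, A., Draisma, J., and Eggermont, R. H. (2019)
Polynomials and tensors of bounded strength.
{\it Commun. Contemp. Math.} {\bf 21}, 1850062.

\bibitem{Borell}
Borell, C. (1978)
Tail probabilities in Gauss space.
{\it Lecture Notes in Math.} {\bf 644}, Springer, 73--82.

\bibitem{BR}
Breitung, K., and Richter, W.-D. (1996)
A geometric approach to an asymptotic expansion for large deviation
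probabilities of Gaussian random vectors.
{\it J. Multivariate Anal.} {\bf 58}, 1--20.

\bibitem{CM}
Cluckers, R., and Miller, D. J. (2011)
Stability under integration of sums of products of real globally subanalytic
functions and their logarithms.
{\it Duke Math. J.} {\bf 156}, 311--348. arXiv:0911.4373.

\bibitem{DM}
van den Dries, L., and Miller, C. (1996)
Geometric categories and o-minimal structures.
{\it Duke Math. J.} {\bf 84}, 497--540.

\bibitem{ER}
Ellis, R. S., and Rosen, J. S. (1982)
Asymptotic analysis of Gaussian integrals. I. Isolated minimum points.
{\it Trans. Amer. Math. Soc.} {\bf 273}, 447--481.

\bibitem{ESS}
Erman, D., Sam, S. V, and Snowden, A. (2019)
Big polynomial rings and Stillman's conjecture.
{\it Invent. Math.} {\bf 218}, 413--439.

\bibitem{Fatalov}
Fatalov, V. R. (2013)
On the Laplace method for Gaussian measures in a Banach space.
{\it Teor. Veroyatn. Primen.} {\bf 58}, 325--354.

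\bibitem{FK}
Friz, P. K., and Klose, T. (2021)
Precise Laplace asymptotics for singular stochastic PDEs: the case of 2D gPAM.
arXiv:2103.00028.

\bibitem{HKP}
Hashorva, E., Korshunov, D., and Piterbarg, V. I. (2015)
Asymptotic expansion of Gaussian chaos via probabilistic approach.
{\it Extremes} {\bf 18}, 315--347. arXiv:1307.5857.

\bibitem{HMP}
Herry, R., Malicet, D., and Poly, G. (2024)
Superconvergence phenomenon in Wiener chaoses.
{\it Ann. Probab.} {\bf 52}, 1162--1200.

\bibitem{Hoe}
Hoeffding, W. (1964)
On a theorem of V. M. Zolotarev.
{\it Theory Probab. Appl.} {\bf 9}, 89--91.

\bibitem{Ievlev}
Ievlev, P. (2026)
Laplace asymptotics near stratified minimum sets. arXiv:2608.02626.

\bibitem{Janson}
Janson, S. (1997)
{\it Gaussian Hilbert Spaces}. Cambridge University Press.

\bibitem{KR}
Kaiser, T., and Ruppert, J. (2017)
Asymptotics of parameterized exponential integrals given by Brownian motion on
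globally subanalytic sets. arXiv:1710.07085.

\bibitem{Kane}
Kane, D. (2017)
A structure theorem for poorly anticoncentrated polynomials of Gaussians and
applications to the study of polynomial threshold functions.
{\it Ann. Probab.} {\bf 45}, 1612--1679.

\bibitem{Kas}
Kasahara, Y. (1978)
Tauberian theorems of exponential type.
{\it J. Math. Kyoto Univ.} {\bf 18}, 209--219.

\bibitem{KPH}
Korshunov, D. A., Piterbarg, V. I., and Hashorva, E. (2015)
On the asymptotic Laplace method and its application to random chaos.
{\it Math. Notes} {\bf 97}, 878--891.

\bibitem{Latala}
Lata{\l}a, R. (2006)
Estimates of moments and tails of Gaussian chaoses.
{\it Ann. Probab.} {\bf 34}, 2315--2331.

\bibitem{Ledoux}
Ledoux, M. (1990)
A note on large deviations for Wiener chaos.
{\it Lecture Notes in Math.} {\bf 1426}, Springer, 1--14.

\bibitem{LR}
Lion, J.-M., and Rolin, J.-P. (1997)
Th\'eor\`eme de pr\'eparation pour les fonctions logarithmico-exponentielles.
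{\it Ann. Inst. Fourier} {\bf 47}, 859--884.

\bibitem{Miller}
Miller, C. (1994)
Expansions of the real field with power functions.
{\it Ann. Pure Appl. Logic} {\bf 68}, 79--94.

\bibitem{Mol}
Moldavskaya, E. (2026)
Malliavin smoothness of Hermite processes of arbitrary order and their Wiener
integrals. arXiv:2609.13320.

\bibitem{Nualart}
Nualart, D. (2006)
{\it The Malliavin Calculus and Related Topics}, 2nd ed. Springer, Berlin.

\bibitem{PF}
Piterbarg, V. I., and Fatalov, V. R. (1995)
The Laplace method for probability measures in Banach spaces.
{\it Russian Math. Surveys} {\bf 50}, 1151--1239.

\bibitem{Zol}
Zolotarev, V. M. (1961)
Concerning a certain probability problem.
{\it Theory Probab. Appl.} {\bf 6}, 201--204.

\end{thebibliography}
\end{document}
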